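\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm-nonumber}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rmq}[theorem]{Remark}
\newtheorem{exmp}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\IGC}{\overline{C_\infty}}
\newcommand{\ut}{\underline{\theta}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rk}{rk}

\title[Transfinite mutations in completed surfaces]{Transfinite mutations in completed infinitely marked surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study transfinite mutations on compact surfaces with an arbitrary closed set of marked points on the boundary and finitely many punctures. The only arcs added at infinite stages are limits of arcs already obtained. For every countable limit ordinal $\lambda$ we determine which triangulations can be reached from a given one in $\lambda$ steps. It follows that two triangulations are transfinitely mutation equivalent if and only if they have the same perfect kernel, and that all triangulations are equivalent if and only if the set of marked points is countable. In that case the optimal number of steps is $\rho+\omega$, where $\rho$ is the Cantor--Bendixson rank of the set of marked points. Finally, we show that three completed mutations in the sense of Baur and Gratz connect any two triangulations of the completed infinity-gon, and that two do not.
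\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Any two triangulations of a surface with finitely many marked points are joined by finitely many flips \cite{FST,Ha}. This is what allows a marked surface to determine a single cluster algebra. It fails once there are infinitely many marked points, as in the models for the cluster categories of \cite{HJ,IT}, and one is led to infinite processes.

Baur and Gratz \cite{BG} introduced mutation along infinite admissible sequences and, for the completed $\infty$-gon, a rule for completing the outcome to a triangulation. Their main theorem states that any triangulation of the completed $\infty$-gon can be taken to any other by a sequence of at most $\omega$ completed mutations; see \cite{ACFGS} for a categorical application. Independently, \c{C}anak\c{c}\i{} and Felikson \cite{CF} proved such a statement for all surfaces whose marked points have finitely many accumulation points, all of them marked. They complete only by limit arcs, and show that $\omega$ steps are then sometimes necessary. To our knowledge theirs is the most general connectivity theorem for these mutations. Other kinds of infinite mutation are studied in \cite{FP,Ro}.

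In this paper we remove the restriction on the accumulation points. We consider a compact surface $S$ with any infinite closed set $M$ of marked points, finitely many of which may be punctures. A \emph{closed mutation} consists of mutating along an admissible sequence and adding the limit arcs, provided that this gives a triangulation. No choice is involved in the second operation, so every completion rule, including that of \cite{BG}, gives the same result. We write $T\le_\lambda T'$ if $T'$ is obtained from $T$ by a sequence of closed mutations indexed by the ordinal $\lambda$.

Repeatedly deleting the isolated arcs of $T$ gives its derived sets $T^{(\xi)}$, which decrease to the \emph{perfect kernel} $T^{(\infty)}$. The \emph{depth} of an arc with respect to $T$ is the least $\xi$ such that the arc crosses no arc of $T^{(\xi)}$. Our main result is the following criterion.

\begin{thm-nonumber}[Theorem~\ref{T:main}]
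Let $\lambda$ be a countable limit ordinal. Then $T\le_\lambda T'$ if and only if the arcs of $T'$ of depth less than $\lambda$ with respect to $T$ are dense in $T'$.
\end{thm-nonumber}

This leads to a complete classification up to transfinite mutation.

\begin{thm-nonumber}[Theorem~\ref{T:classes}]
There is a transfinite mutation from $T$ to $T'$ if and only if $T^{(\infty)}\subseteq T'$. The map $T\mapsto T^{(\infty)}$ induces a bijection from the transfinite mutation equivalence classes to the closed sets of compatible arcs without isolated arcs.
\end{thm-nonumber}

It also tells us on which surfaces all triangulations are connected, and how many steps this takes.

\begin{thm-nonumber}[Theorem~\ref{T:diameter}]
All triangulations of $(S,M)$ are transfinitely mutation equivalent if and only if $M$ is countable. In this case let $\rho$ be the largest ordinal with $M^{(\rho)}\neq\varnothing$. Then $\rho+\omega$ is the least ordinal $\lambda$ such that $T\le_\lambda T'$ for all $T$ and $T'$.
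\end{thm-nonumber}

The surfaces of \cite{BG} and \cite{CF} for which connectivity was known have $\rho=1$. We find that $\omega$ steps suffice precisely when $\rho$ is finite.

Finally we return to the completed $\infty$-gon and to the completion rule of \cite{BG}, which may add more than limit arcs. For this rule, infinite compositions turn out to be unnecessary.

\begin{thm-nonumber}[Theorem~\ref{T:three}]
Any triangulation of the completed $\infty$-gon can be taken to any other by three completed mutations. The number three cannot be lowered.
\end{thm-nonumber}

Several ingredients come from earlier work. Our basic move (Lemma~\ref{L:ladder}) is a variant of the passage from a zig-zag to two fans in \cite[Section~2.2]{CF}. Mutating simultaneously in disjoint regions is used in \cite[Section~4]{BG}, and by Fossas and Parlier \cite{FP}, whose regions are also spanned by the triangles along an arc. The main new point is a transfinite recursion which removes the crossings of one arc at a cost of two steps per derived set, while leaving only finite depth behind. This control lets us treat infinitely many arcs without adding up their costs.

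We do not give a criterion for $T\le_\lambda T'$ when $\lambda$ is a successor ordinal. The assumption that $M$ is closed cannot be dropped (Example~\ref{E:open}).

\section{Triangulations of completed infinitely marked surfaces}

\begin{defi}
A \emph{completed infinitely marked surface} is a pair $(S,M)$, where
\begin{itemize}
\item $S$ is a compact connected oriented surface with non-empty boundary;
\item $M\subseteq S$ is an infinite closed set which meets every component of $\partial S$ and has finitely many points, called \emph{punctures}, in the interior of $S$.
\end{itemize}
\end{defi}

We fix such a pair and set $\Sigma=S\setminus(\partial S\cup M)$. Consider the isotopy classes of simple curves which join two points of $M$, have interior in $\Sigma$, and are not contractible. Those isotopic to the closure of a component of $\partial S\setminus M$ are \emph{edges}, and the others are \emph{arcs}. We give $\Sigma$ a complete hyperbolic metric with a cusp at each puncture and with ideal boundary $\partial S$, and we identify arcs and edges with their geodesic representatives in $\Sigma$.

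Two distinct arcs meet in finitely many points. They \emph{cross} if they meet, and are \emph{compatible} otherwise. A \emph{triangulation} is a maximal set of compatible arcs; self-folded triangles are allowed. A \emph{segment} is a non-empty open subinterval of an arc, possibly the whole arc.

\subsection{Subpolygons}

A \emph{polygon} is the interior of the convex hull in the hyperbolic plane $\HH$ of a closed set $V\subseteq\partial\HH$ with at least three points, its \emph{vertices}. A geodesic $(u,v)$ joining two vertices is either a \emph{side} or a \emph{diagonal}. We view a polygon as a marked disc whose arcs are the diagonals, so that all our definitions apply to it. The diagonals ending at a vertex $v$ form a triangulation, the \emph{fan at $v$}.

A \emph{subpolygon} of a triangulation $T$ is an open set $N\subseteq\Sigma$ which lifts homeomorphically to a polygon whose vertices lie over marked points and whose sides lie over edges or arcs of $T$. We identify $N$ with such a lift. An arc which meets $N$ and crosses none of its sides is a diagonal of $N$. In particular, the arcs of $T$ in $N$ form a triangulation $T|_N$ of $N$.

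\begin{lem}\label{L:glue}
Let $(N_i)$ be pairwise disjoint subpolygons of $T$. Replacing each $T|_{N_i}$ by any triangulation of $N_i$ gives a triangulation of $(S,M)$.
\end{lem}

\begin{proof}
The new arcs are compatible with each other and with the remaining ones. An arc compatible with all of these crosses no side of any $N_i$. If it meets some $N_i$, it is a diagonal of $N_i$ and belongs to the chosen triangulation. Otherwise it is compatible with $T$, so it is one of the remaining arcs.
\end{proof}

\begin{lem}\label{L:cut}
Every triangulation $T$ has a finite subset $K$ which cuts $S$ into unpunctured discs.
\end{lem}

\begin{proof}
Choose a finite $K\subseteq T$ minimising the sum of the squares of the first Betti numbers of the components of $\Sigma$ cut along $K$. Suppose that a component $S'$ of the cut surface is not an unpunctured disc. By minimality, every arc of $T$ in $S'$ cuts off an unpunctured disc from $S'$, and so spans an open interval of $\partial S'$. Any two of these intervals are nested or disjoint.

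Every component of $\partial S'$ has a marked point lying in none of the intervals. Otherwise, by compactness, finitely many intervals would cover its marked points. An endpoint of a maximal one among them would lie in another, which would be strictly larger.

Now $S'$ has a puncture, a second boundary component or positive genus. Accordingly there is a non-separating arc in $S'$ from an uncovered marked point to a puncture, to another uncovered marked point, or to itself. A geodesic entering one of the discs above must end in the corresponding interval. Hence this arc is compatible with $T$ and belongs to $T$, a contradiction.
\end{proof}

We call $K$ a \emph{cutting system}. Removing the half-planes bounded by edges from the resulting discs leaves finitely many subpolygons of $T$, the \emph{pieces} of $K$. In a piece, the union of the sides and the arcs of $T$ is closed, since a limit of such geodesics joins two vertices and crosses no arc of $T$. The components of the complement are polygons without diagonals, that is, \emph{triangles}. The triangles and the arcs of $T$ are called the \emph{cells} of $T$. Every arc is covered by cells, and every subpolygon of $T$ is a union of cells.

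\begin{defi}
Let $\sigma$ be a segment which lies in a subpolygon of $T$ but not in an arc of $T$. The \emph{sleeve} $N(\sigma)$ is the union of the cells of $T$ meeting $\sigma$.
\end{defi}

\begin{lem}\label{L:sleeve}
Let $P$ be a subpolygon of $T$ and let $\sigma\subseteq P$ be a segment not contained in an arc of $T$.
\begin{enumerate}
\item The sleeve $N(\sigma)$ is a subpolygon of $T$.
\item Subsegments of $\sigma$ separated by a point on an arc of $T$ have disjoint sleeves.
\item Let $N_1,\dots,N_r\subseteq P$ be subpolygons of $T$. Up to finitely many points, $\sigma$ is the union of the intervals $\sigma\cap N_i$ and of finitely many segments whose sleeves are disjoint from each other and from all $N_i$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $D$ consist of the sides of $P$ and the arcs of $T|_P$ not meeting $\sigma$. Its union is closed, because crossing $\sigma$ is an open condition. A triangle missing $\sigma$ is separated from $\sigma$ by one of its sides, which lies in $D$. So $N(\sigma)$ is the component of $P\setminus\bigcup D$ containing $\sigma$, which proves (1).

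By convexity, cells and subpolygons in $P$ meet $\sigma$ in connected sets. This gives (2). For (3), take the interiors of the non-degenerate components of $\sigma\setminus\bigcup_iN_i$. A cell meeting one of them lies in no $N_i$. It cannot meet two of them, since these are separated by a point of some $N_i$.
\end{proof}

\subsection{Limit arcs and depth}

A sequence of arcs $\delta_n$ \emph{converges} to an arc $\delta$ if suitable lifts to $\HH$ converge. In that case
\begin{equation}\label{E:open-cond}
\text{a segment which crosses $\delta$ crosses $\delta_n$ for all large $n$.}
\end{equation}
Following \cite{CF}, a \emph{limit arc} of a compatible set $L$ is an arc $\delta$ which is the limit of a sequence in $L\setminus\{\delta\}$. We write $\cl(L)$ for the union of $L$ with its limit arcs. By \eqref{E:open-cond}, triangulations are closed. Hence if $\cl(L)$ is a triangulation, it is the only triangulation containing $L$.

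For a triangulation $T$ put $T^{(0)}=T$, let $T^{(\xi+1)}$ be the set of limit arcs of $T^{(\xi)}$, and take intersections at limit ordinals. Apart from a finite cutting system, $T$ is a finite union of sets of geodesics in $\HH$, and these are second countable. Thus every subset of $T$ has a countable dense subset, and the sets $T^{(\xi)}$ become constant at a countable ordinal (cf.\ \cite[Section~6]{Ke}). Their final value is the \emph{perfect kernel} $T^{(\infty)}$. It is the largest subset of $T$ without isolated arcs. We use the same notation for the derived sets of other spaces.

\begin{defi}
The \emph{depth} $d(\sigma,T)$ of a segment $\sigma$ is the least ordinal $\xi$ such that $\sigma$ crosses no arc of $T^{(\xi)}$. If there is none, we set $d(\sigma,T)=\infty$.
\end{defi}

For a closed subset $L\subseteq T$, let $X(\sigma,L)$ be the set of points where $\sigma$ crosses an arc of $L$. It is closed in $\sigma$.

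\begin{lem}\label{L:depth}
We have $X(\sigma,T^{(\xi)})=X(\sigma,T)^{(\xi)}$, where derived sets are taken in $\sigma$. If $\sigma$ is a union of finitely many points and finitely many segments of finite depth, then $\sigma$ has finite depth.
\end{lem}

\begin{proof}
Disjoint geodesics which pass closer and closer to a point of an arc $\delta$, without crossing it, converge to $\delta$. Conversely, arcs converging to $\delta$ cross $\sigma$ near each point where $\delta$ does. So a point of $X(\sigma,L)$ is isolated if and only if the arc through it is isolated in $L$. The first claim follows by induction. In the second, $X(\sigma,T)^{(n)}$ is finite for some $n$, so $X(\sigma,T)^{(n+1)}$ is empty.
\end{proof}

\section{Mutations along admissible sequences}

We recall some notions from \cite{BG}. An arc $\theta\in T$ is \emph{mutable} if replacing it by another arc $\theta'$ gives a triangulation. This \emph{mutation} is the flip in the quadrilateral around $\theta$. It takes $\theta$ to $\theta'$ and fixes the other arcs. The successive images of an arc under a sequence of mutations are its \emph{descendants}.

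\begin{defi}
A sequence $\ut=(\theta_1,\theta_2,\dots)$, finite or infinite and possibly empty, is \emph{$T$-admissible} if one can mutate $T$ successively at $\theta_1,\theta_2,\dots$, and the sequence of descendants of each arc of $T$ is eventually constant. The set of eventual values is denoted by $\mu_{\ut}(T)$. An arc of $T$ is left \emph{untouched} if it does not occur in $\ut$. We write $T\le_sT'$ if $T'=\mu_{\ut}(T)$ for some $T$-admissible $\ut$.
\end{defi}

The following observations are essentially contained in \cite[Section~3]{BG} and \cite[Section~2.2]{CF}.

\begin{lem}\label{L:basic}
Let $\ut$ be $T$-admissible. Every arc of $\mu_{\ut}(T)$ crosses only finitely many arcs of $T$, and $\ut$ leaves every limit arc of $T$ untouched.
\end{lem}

\begin{proof}
An arc of $\mu_{\ut}(T)$ lies in a triangulation containing all but finitely many arcs of $T$. This gives the first claim. If $\theta$ is mutable, then $\theta'$ crosses $\theta$ and no other arc of the triangulation, so $\theta$ is not a limit arc by \eqref{E:open-cond}. A limit arc remains one after finitely many mutations at other arcs, so it never becomes mutable.
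\end{proof}

\begin{lem}\label{L:insert}
Suppose that the arc $\gamma$ crosses only finitely many arcs of $T$. Then a finite sequence of mutations, leaving untouched all arcs which do not cross $\gamma$, takes $T$ to a triangulation containing $\gamma$. If $T$ is a triangulation of a polygon and $\delta\in T$ crosses $\gamma$, the sequence can be chosen to take $\delta$ to $\gamma$.
\end{lem}

\begin{proof}
Assume that $\gamma\notin T$. Glue the finitely many triangles meeting $\gamma$ along the arcs crossing $\gamma$. We get a surface with finitely many marked points in which $\gamma$ is an arc. Any two triangulations of such a surface are related by flips (\cite{Ha}, \cite[Proposition~3.8]{FST}), which proves the first claim.

In a polygon, let $\gamma=(p,q)$ cross $\delta_1,\dots,\delta_k$ in this order, with $\delta=\delta_j$. Mutating at $\delta_1,\dots,\delta_{j-1}$ turns these arcs into arcs ending at $p$. Mutating at $\delta_k,\dots,\delta_{j+1}$ turns those into arcs ending at $q$. Now $\gamma$ crosses only $\delta$, and mutation at $\delta$ takes $\delta$ to $\gamma$.
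\end{proof}

\begin{prop}\label{P:onestep}
Let $T$ and $T'$ be triangulations of a polygon, and let $L$ be the set of arcs of $T'$ which cross only finitely many arcs of $T$. If $L$ is dense in $T'$, then $\mu_{\ut}(T)=L$ for some $T$-admissible sequence $\ut$.
\end{prop}

\begin{proof}
Each arc of $L\setminus T$ joins two vertices of triangles of $T$. There are countably many triangles, so we can list $L\setminus T$ as $\gamma_1,\gamma_2,\dots$. By density and \eqref{E:open-cond}, every arc outside $T'$ crosses an arc of $L$. Hence $T\setminus T'$ is countable as well, say $\delta_1,\delta_2,\dots$. Either list may be finite.

At stage $n$, first use Lemma~\ref{L:insert} to obtain $\gamma_n$. Then, if the current descendant of $\delta_n$ is not in $T'$, choose an arc of $L$ crossing it, and use the same lemma to take the descendant to this arc. These operations are possible because only finitely many mutations precede them. They leave untouched every arc of $T'$ already present. So all sequences of descendants become constant, with values in $T'$, and every arc of $L$ is such a value. By Lemma~\ref{L:basic} there are no other values.
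\end{proof}

We obtain a description of the preorder $\le_s$ of \cite{BG}. For finitely many accumulation points, compare the conditions on intersections in \cite[Theorem~B]{CF}.

\begin{theorem}\label{T:strong}
For triangulations of $(S,M)$, we have $T\le_sT'$ if and only if every arc of $T'$ crosses only finitely many arcs of $T$.
\end{theorem}

\begin{proof}
Necessity is part of Lemma~\ref{L:basic}. Conversely, use Lemma~\ref{L:insert} to obtain, one after another, the arcs of a cutting system of $T'$. Then apply Proposition~\ref{P:onestep} in each piece and interleave the resulting sequences, which Lemma~\ref{L:glue} permits.
\end{proof}

\section{Transfinite mutations}

\begin{defi}\label{D:transfinite}
If $\ut$ is $T$-admissible and $\cl(\mu_{\ut}(T))$ is a triangulation, we call the latter a \emph{closed mutation} of $T$. A \emph{transfinite mutation of length $\lambda$} consists of triangulations $(T_\xi)_{\xi\le\lambda}$ and $T_\xi$-admissible sequences $(\ut^\xi)_{\xi<\lambda}$ such that
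\begin{enumerate}
\item $T_{\xi+1}=\cl(\mu_{\ut^\xi}(T_\xi))$ for all $\xi<\lambda$;
\item $T_\xi=\cl(L_\xi)$ for all limit ordinals $\xi\le\lambda$, where
\[
L_\xi=\bigcup_{\eta<\xi}\{\gamma\in T_\eta\mid \ut^\zeta\text{ leaves $\gamma$ untouched whenever }\eta\le\zeta<\xi\}.
\]
\end{enumerate}
We then write $T_0\le_\lambda T_\lambda$.
\end{defi}

Closed mutations are the infinite mutations of \cite{CF} which result in triangulations. The set $L_\omega$ is what \cite{BG} calls the transfinite mutation of $T_0$. Transfinite mutations can be concatenated, and they can be extended to any greater length by empty sequences.

\begin{lem}\label{L:parallel}
Let $(N_i)$ be countably many pairwise disjoint subpolygons of $T$, and suppose that for each $i$ we are given a transfinite mutation of $T|_{N_i}$ of length $\lambda$. Then there is a transfinite mutation of $T$ of length $\lambda$ which restricts to the given one in each $N_i$ and leaves all other arcs untouched.
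\end{lem}

\begin{proof}
Obtain $T_\xi$ from $T$ by inserting the $\xi$-th triangulation of each $N_i$. It is a triangulation by Lemma~\ref{L:glue}. The same lemma shows that mutations in any $N_i$ are mutations of the whole triangulation. Interleave the countably many $\xi$-th sequences into one sequence $\ut^\xi$, keeping the order within each. It is $T_\xi$-admissible. The set $\mu_{\ut^\xi}(T_\xi)\subseteq T_{\xi+1}$ contains all arcs of $T$ outside the $N_i$ and a dense subset of each $T_{\xi+1}|_{N_i}$, so it is dense in $T_{\xi+1}$. The same argument applies to $L_\xi\subseteq T_\xi$ at limit ordinals.
\end{proof}

In this situation we say that we mutate \emph{in} the $N_i$, \emph{in parallel}. The next lemma is the basic obstruction.

\begin{lem}\label{L:persist}
In a transfinite mutation starting at $T$, we have $T^{(\xi)}\subseteq T_\xi$, and $\ut^\xi$ leaves $T^{(\xi+1)}$ untouched. In particular, every arc of $T_\xi$ has depth at most $\xi$ with respect to $T$.
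\end{lem}

\begin{proof}
If $T^{(\xi)}\subseteq T_\xi$, then the arcs of $T^{(\xi+1)}$ are limit arcs of $T_\xi$. They are untouched by Lemma~\ref{L:basic}, and so lie in $T_{\xi+1}$. If $\xi$ is a limit ordinal, then by induction the arcs of $T^{(\xi)}$ are untouched at all earlier steps, and so lie in $L_\xi$.
\end{proof}

\subsection{Removing the crossings of a segment}

\begin{lem}\label{L:ladder}
Let $\sigma$ be a segment in a subpolygon of $T$ which starts at a point of an arc $r_0\in T$. Suppose that $X(\sigma,T)$ is an infinite sequence tending to the other end of $\sigma$. Then after two closed mutations in $N(\sigma)$, the segment $\sigma$ crosses at most one arc, and $N(\sigma)$ contains at most two limit arcs.
\end{lem}

\begin{proof}
We work in $\HH$. Let $r_1,r_2,\dots$ be the arcs crossed by $\sigma$, in order. For $i\ge0$ write $r_i=(a_i,b_i)$, with $a_i$ on the left and $b_i$ on the right of the complete geodesic through $\sigma$. The sequences $(a_i)$ and $(b_i)$ are weakly monotone. Let $a_\infty$ and $b_\infty$ be their limits, which may coincide. The sleeve is the increasing union of the finite polygons between $r_0$ and $r_i$, so its vertices are the $a_i$ and $b_i$ with $0\le i\le\infty$.

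The diagonals $(a_0,a_i)$ and $(a_0,b_i)$ with $i<\infty$ cross finitely many arcs of $T$, and they are dense in the fan at $a_0$. By Proposition~\ref{P:onestep}, one closed mutation takes $T|_{N(\sigma)}$ to this fan.

If $b_\infty\ne b_0$, consider now the subpolygon with vertices $a_0,b_0,b_1,\dots,b_\infty$. Its diagonals $(b_0,b_i)$ with $i<\infty$ cross finitely many arcs of the fan at $a_0$, and they are dense in its fan at $b_0$. A second closed mutation therefore produces the fan at $b_0$ in this subpolygon.

Every arc now in $N(\sigma)$ has the form $(a_0,a_i)$, $(b_0,b_i)$ or $(a_0,b_\infty)$, with $i\le\infty$. Only the last can cross $\sigma$, and only $(a_0,a_\infty)$ and $(b_0,b_\infty)$ can be limit arcs.
\end{proof}

For an ordinal $\beta=\kappa+n$, with $\kappa$ zero or a limit ordinal and $n$ finite, put $\beta^*=\kappa+2n+2$. Note that $\beta^*<\beta+\omega$.

\begin{prop}\label{P:straighten}
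Let $\sigma$ be a segment which lies in a subpolygon of $T$ but not in an arc of $T$, and suppose that $\beta=d(\sigma,T)\neq\infty$. There is a transfinite mutation in $N=N(\sigma)$ of length $\beta^*$, ending at a triangulation $U$, such that
\begin{enumerate}
\item $\sigma$ crosses only finitely many arcs of $U$;
\item every segment contained in $N$ has finite depth with respect to $U$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $\beta$. If $\beta=0$, then $N$ is a triangle and there is nothing to do. Let $\beta>0$, put $X=X(\sigma,T)$, and identify $\sigma$ with the real line.

We first choose a non-empty closed discrete set $Y\subseteq X$ such that all components $\sigma_i$ of $\sigma\setminus Y$ have depth less than $\beta$. If $\beta=\beta'+1$, take $Y=X^{(\beta')}$. If $\beta$ is a limit ordinal, take any such set $Y$ which is unbounded in each direction in which $X$ is. Then $X\cap\sigma_i$ lies in a compact subset of $\sigma$. The closed sets $X^{(\xi)}$ with $\xi<\beta$ decrease and have empty intersection, so one of them misses this compact set, as required.

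By Lemma~\ref{L:sleeve}, $N$ is the disjoint union of the subpolygons $N(\sigma_i)$ and the arcs through the points of $Y$. Apply the induction hypothesis to all $\sigma_i$ in parallel, and call the result $U_1$. Writing $\beta=\kappa+n$ as above, we have $d(\sigma_i,T)^*\le\kappa+2n$ for all $i$. So this takes $\kappa+2n$ steps.

The set $X(\sigma,U_1)$ consists of $Y$ and finitely many points in each $\sigma_i$, so it is closed and discrete. Split $\sigma$ at a point $y\in Y$ into $\sigma^+$ and $\sigma^-$. Their sleeves $N^+,N^-\subseteq N$ with respect to $U_1$ are disjoint. Each of $\sigma^\pm$ either crosses finitely many arcs of $U_1$, in which case its sleeve is a finite polygon and we leave it alone, or satisfies the hypothesis of Lemma~\ref{L:ladder}. Two further steps, in parallel, give a triangulation $U$ satisfying (1). The total length is $\beta^*$. Moreover $N^+$ and $N^-$ contain finitely many limit arcs of $U$, so segments contained in them have depth at most two.

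To prove (2), let $r$ be the arc through $y$ and let $\tau\subseteq N$ be a segment. We may assume that $\tau\not\subseteq r$. By convexity, $\tau$ is a union of finitely many points, at most two segments contained in $N^+$ or $N^-$, and finitely many segments $\tau'$ which avoid $N^+\cup r\cup N^-$. This last set contains all arcs through points of $Y$. Thus each $\tau'$ lies in the union of the disjoint open sets $N(\sigma_i)$, and hence in one of them. By induction $\tau'$ has finite depth with respect to $U_1$, and the last two steps do not change its crossings. Lemma~\ref{L:depth} completes the proof.
\end{proof}

\begin{prop}\label{P:finite}
Let $\gamma$ be an arc of finite depth with respect to $T$. There is a transfinite mutation of finite length from $T$ to a triangulation $U$ containing $\gamma$ such that
\begin{enumerate}
\item every arc of $T$ which does not cross $\gamma$ is left untouched;
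\item every segment of finite depth with respect to $T$ has finite depth with respect to $U$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix a cutting system $K\subseteq T$. We will apply Proposition~\ref{P:straighten} finitely many times, each time to a subsegment of $\gamma$ lying in a piece of $K$. We stop if $\gamma$ appears.

Each application leaves untouched the arcs of $K$ and the arcs not crossing $\gamma$. It also preserves finiteness of depth. Indeed, by convexity within the pieces, any segment is a union of finitely many points, finitely many segments in the sleeve, and finitely many segments avoiding the sleeve. Those of the first kind have finite depth afterwards, and those of the second kind keep their crossings. So Lemma~\ref{L:depth} applies. In particular, every application has finite length.

Let $\sigma_1,\dots,\sigma_k$ be the segments into which $K$ cuts $\gamma$. Suppose that $\sigma_1,\dots,\sigma_{i-1}$ cross finitely many arcs of the current triangulation, so that their sleeves are finite polygons. Apply Lemma~\ref{L:sleeve}(3) to $\sigma_i$ and to those of these sleeves which lie in the same piece. Then apply Proposition~\ref{P:straighten} to each of the finitely many remaining segments. Nothing changes in the sleeves of $\sigma_1,\dots,\sigma_{i-1}$, and now $\sigma_i$ also crosses finitely many arcs.

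After $k$ rounds, $\gamma$ crosses finitely many arcs, and Lemma~\ref{L:insert} produces $\gamma$. These last mutations change finitely many crossing points on any segment, so (2) still holds.
\end{proof}

\subsection{The criterion}

\begin{theorem}\label{T:main}
Let $T$ and $T'$ be triangulations of $(S,M)$ and let $\lambda$ be a countable limit ordinal. Then $T\le_\lambda T'$ if and only if
\[
\{\gamma\in T'\mid d(\gamma,T)<\lambda\}
\]
is dense in $T'$. If this set is all of $T'$ and $T'$ is countable, the transfinite mutation can be chosen with $L_\lambda=T'$.
\end{theorem}

\begin{proof}
If $T\le_\lambda T'$, then $L_\lambda$ is dense in $T'$, and its arcs have depth less than $\lambda$ by Lemma~\ref{L:persist}.

Conversely, let $\Gamma=\{\gamma_1,\gamma_2,\dots\}$ be a countable dense subset of $T'$ consisting of arcs of depth less than $\lambda$. For the last assertion take $\Gamma=T'$.

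\emph{Step 1: disjoint sleeves.}
A cutting system of $T$ cuts each $\gamma_n\notin T$ into finitely many segments. Go through all these segments in order, applying Lemma~\ref{L:sleeve}(3) each time with the sleeves already chosen in the same piece, and adding the new sleeves to the list. We get a finite or infinite list of pairwise disjoint subpolygons $N_1,N_2,\dots$ of $T$ and integers $0=r(0)\le r(1)\le\cdots$ with the following properties.
\begin{itemize}
\item Each $N_j$ is the sleeve of a subsegment of an arc of $\Gamma$. This subsegment has depth less than $\lambda$.
\item Each $\gamma_n\notin T$ is a union of finitely many points and finitely many segments, each contained in one of $N_1,\dots,N_{r(n)}$.
\end{itemize}
We claim that
\begin{equation}\label{E:avoid}
\gamma_n\cap N_j=\varnothing\quad\text{for }j>r(n).
\end{equation}
If $\gamma_n\notin T$, this holds because $N_j$ is open and disjoint from $N_1,\dots,N_{r(n)}$. If $\gamma_n\in T$, then $\gamma_n$ lies in no $N_j$ at all, since every arc of $T$ in $N_j$ crosses an arc of $\Gamma$. By \eqref{E:avoid}, $\gamma_n$ crosses neither a diagonal nor a side of $N_j$ for $j>r(n)$.

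Proposition~\ref{P:straighten} gives a transfinite mutation $A_j$ in $N_j$ of some length $\lambda_j<\lambda$. Extend it to length $\lambda$ by empty sequences. Choose ordinals $0=t_0<t_1<\cdots$ with supremum $\lambda$ such that $t_n\ge\lambda_j$ for all $j\le r(n)$.

\emph{Step 2: the construction.}
Starting from $U_0=T$, we construct triangulations $U_n$ such that
\begin{enumerate}
\item $U_n$ contains $\gamma_1,\dots,\gamma_n$ and $\Gamma\cap T$;
\item for $j>r(n)$, the set $N_j$ is a subpolygon of $U_n$, and it is triangulated as in $A_j$ at time $t_n$;
\item for $j\le r(n)$, every segment contained in $N_j$ has finite depth with respect to $U_n$.
\end{enumerate}

Given $U_{n-1}$, first run in parallel, for all $j>r(n-1)$, the part of $A_j$ between the times $t_{n-1}$ and $t_n$. This gives (2). It also gives (3): for $r(n-1)<j\le r(n)$ the mutation $A_j$ has now finished, and for $j\le r(n-1)$ the crossings of segments in $N_j$ have not changed. By \eqref{E:avoid}, the arcs $\gamma_1,\dots,\gamma_{n-1}$ are untouched, and so are those of $\Gamma\cap T$.

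By (3) and Lemma~\ref{L:depth}, the arc $\gamma_n$ now has finite depth. Apply Proposition~\ref{P:finite} to it, and let $U_n$ be the result. This preserves (3). It leaves untouched the sides and the arcs of $N_j$ for $j>r(n)$, so it preserves (2). It also leaves untouched the arcs of $\Gamma$ already present, so (1) holds.

\emph{Step 3: the limit.}
The length of the transfinite mutation from $T$ to $U_n$ is obtained by inserting finitely many elements into a well-order of type $t_n$. It is therefore at least $t_n$ and less than $t_n+\omega\le\lambda$. So the whole construction has length $\lambda$. The compatible set $L_\lambda$ contains $\Gamma$, and $T'$ is the only triangulation containing $\Gamma$. Hence $\Gamma\subseteq L_\lambda\subseteq T'$ and $\cl(L_\lambda)=T'$.
\end{proof}

\section{Transfinite mutation equivalence}

\begin{defi}
Triangulations $T$ and $T'$ are \emph{transfinitely mutation equivalent} if $T\le_\lambda T'$ and $T'\le_\lambda T$ for some ordinal $\lambda$.
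\end{defi}

\subsection{The equivalence classes}

\begin{theorem}\label{T:classes}
We have $T\le_\lambda T'$ for some ordinal $\lambda$ if and only if $T^{(\infty)}\subseteq T'$. The map $T\mapsto T^{(\infty)}$ induces a bijection from the transfinite mutation equivalence classes to the closed sets of compatible arcs without isolated arcs, including the empty set.
\end{theorem}

\begin{proof}
Necessity follows from Lemma~\ref{L:persist}. Conversely, choose a countable $\beta$ with $T^{(\beta)}=T^{(\infty)}$. If this set lies in $T'$, then all arcs of $T'$ have depth at most $\beta$, and $T\le_{\beta+\omega}T'$ by Theorem~\ref{T:main}. Since $T^{(\infty)}$ has no isolated arcs, it lies in $T'$ if and only if it lies in $T'^{(\infty)}$. So the map is well defined and injective on classes.

For surjectivity, we first show that every polygon has a triangulation all of whose arcs are isolated. Let $w_1,w_2,\dots$ be a finite or countable dense set of vertices containing the endpoints of all sides, and let $Q_n$ be the polygon with vertices $w_1,\dots,w_n$. Take all diagonals which are sides of some $Q_n$. They triangulate each $Q_n$, and each has a triangle on both sides, so it is isolated. If a diagonal has an endpoint $u$ which is not among the $w_i$, then the $w_i$ accumulate at $u$ from both sides. The side of $Q_n$ facing $u$ then shrinks to $u$, and so eventually crosses this diagonal. Hence our set is maximal.

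Now let $Z$ be a closed compatible set without isolated arcs. Extend it to a triangulation, and let $K$ be a cutting system of the latter. The arcs of $Z$ cut the pieces of $K$ into subpolygons. Retriangulate these by isolated arcs, using Lemma~\ref{L:glue}. The resulting triangulation $T$ satisfies $Z\subseteq T^{(1)}\subseteq Z\cup K$. As $K$ is finite, $T^{(2)}=Z=T^{(\infty)}$.
\end{proof}

\subsection{The optimal length}

If $M$ is countable, then by compactness there is a largest ordinal $\rho$ with $M^{(\rho)}\ne\varnothing$. We call it the \emph{rank} of $M$. We have $\rho\ge1$, and every countable ordinal $\rho\geq 1$ occurs.

\begin{lem}\label{L:rank}
If $M$ is countable of rank $\rho$, then $T^{(\rho+2)}=\varnothing$ for every triangulation $T$.
\end{lem}

\begin{proof}
Let $K\subseteq T$ be a cutting system and let $P$ be a piece. Its vertex set $V$ is a finite union of copies of closed subsets of $M$, so $V^{(\rho+1)}=\varnothing$. Write $\rk v$ for the largest $\xi$ with $v\in V^{(\xi)}$. We show by induction on $r$ that an arc $\delta=(u,v)$ of $T|_P$ with $\rk u,\rk v\le r$ does not lie in $T^{(r+1)}$.

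Otherwise there are distinct arcs $\delta_n\in T^{(r)}$ converging to $\delta$. We may assume that they do so monotonically from one side. Vertices close to $u$ or $v$, but different from them, have rank less than $r$. If no $\delta_n$ shares an endpoint with $\delta$, then the induction hypothesis shows that $\delta_n\notin T^{(r)}$ for large $n$, a contradiction. If some $\delta_m$ ends at $u$, say, then so do all arcs between $\delta_m$ and $\delta$. For $n>m$ write $\delta_n=(u,v_n)$. The map $(u,w)\mapsto w$ embeds a neighbourhood of $\delta_n$ in $T$ into $V$. Hence $v_n\in V^{(r)}$ for all $n>m$, again a contradiction.

Thus $T^{(\rho+1)}$ is contained in the finite set $K$.
\end{proof}

For the lower bound we use the following notation. Let $J\subseteq\partial S$ be a closed interval with marked endpoints $p$ and $x$ which does not contain all of $M$. Order $J$ from $p$ to $x$, and put $V=M\cap J$. For $y<y'$ in $V$, let $(y,y')$ be the geodesic isotopic to the subinterval between them. It is an arc unless $y$ and $y'$ are consecutive in $V$.

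\begin{lem}\label{L:short}
Suppose that $x$ is an accumulation point of $V$. Fix $y_0\in V\setminus\{x\}$, and call the arcs $(y,x)$ with $y_0<y<x$ \emph{short}.
\begin{enumerate}
\item If a triangulation $U$ contains no short arc, then every short arc crosses infinitely many arcs of $U$.
\item If a compatible set $L$ contains no short arc and $\cl(L)$ is a triangulation, then $\cl(L)$ contains at most two short arcs.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If a short arc $(y,x)$ crosses finitely many arcs of $U$, then it ends in a triangle with vertex $x$, which it enters through the opposite side. This triangle has a vertex $y'$ with $y<y'<x$, and its side $(y',x)$ is a short arc of $U$.

(2) Suppose that $(y_i,x)\in\cl(L)$ for $y_0<y_1<y_2<y_3<x$. The arcs of $L$ close to $(y_2,x)$ lie between $(y_1,x)$ and $(y_3,x)$. They therefore end at $x$ and are short. So $(y_2,x)\notin\cl(L)$, a contradiction.
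\end{proof}

\begin{theorem}\label{T:diameter}
Let $(S,M)$ be a completed infinitely marked surface.
\begin{enumerate}
\item If $M$ is uncountable, there are uncountably many transfinite mutation equivalence classes.
\item If $M$ is countable of rank $\rho$, then $T\le_{\rho+\omega}T'$ for all triangulations $T$ and $T'$, and one can arrange that $L_{\rho+\omega}=T'$. There are $T$ and $T'$ for which no smaller length is possible.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Choose $J$ such that $V$ is uncountable, and let $Z$ be the perfect kernel of $V$, which is also uncountable. For $q\in Z\setminus\{\max Z\}$, let $T_q$ be a triangulation containing all arcs $(q,y)$ with $q<y\in V$. Those with $y\in Z$ form a set without isolated arcs, so they lie in $T_q^{(\infty)}$. Given $q<q'$ in $Z\setminus\{\max Z\}$, choose $y,y'\in Z$ with $q'<y<y'$. Then $(q,y)\in T_q^{(\infty)}$ crosses $(q',y')\in T_{q'}$. By Theorem~\ref{T:classes}, the $T_q$ are pairwise inequivalent.

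(2) By Lemma~\ref{L:rank}, all arcs have depth at most $\rho+2$ with respect to $T$, and all triangulations are countable. So the upper bound follows from Theorem~\ref{T:main}.

For the lower bound, take $x\in M^{(\rho)}$. On at least one side of $x$ we can choose $J$ such that $x\in V^{(\rho)}$. Let $T$ be a triangulation containing all arcs $(p,y)$ with $y\in V$, and let $T'$ be one containing all arcs $(y,x)$ with $y\in V$. Call a set of arcs \emph{blocked} if it contains no short arc for some choice of $y_0$. Then $T'$ is not blocked.

Consider any transfinite mutation starting at $T$, and let $\xi<\rho$. The set $V^{(\xi)}$ accumulates at $x$, and $(p,y)\in T^{(\xi)}$ for all $y\in V^{(\xi)}$ close to $x$. These arcs lie in $T_\xi$ by Lemma~\ref{L:persist}. Consequently
\begin{equation}\label{E:noarc}
(y,x)\notin T_\xi\quad\text{for all }p<y<x\text{ and }\xi<\rho.
\end{equation}

Write $\rho=\kappa+n$ with $\kappa$ zero or a limit ordinal and $n$ finite. If $\kappa=0$, then $T_\kappa$ is blocked by \eqref{E:noarc}. Otherwise $L_\kappa$ is blocked by \eqref{E:noarc}, and so is $T_\kappa$ by Lemma~\ref{L:short}(2). If $U$ is a blocked triangulation, then each $\mu_{\ut}(U)$ is blocked by Lemmas~\ref{L:short}(1) and~\ref{L:basic}. Hence every closed mutation of $U$ is blocked, by Lemma~\ref{L:short}(2). It follows that $T_{\kappa+k}\ne T'$ for all finite $k$. A transfinite mutation from $T$ to $T'$ of length less than $\kappa+\omega=\rho+\omega$ could be extended to one of length $\kappa+k$, so none exists.
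\end{proof}

We can now identify the exact range of the main theorem of \cite{BG} among completed surfaces.

\begin{cor}\label{C:omega}
If $M$ is countable of finite rank, then for all $T$ and $T'$ there is a sequence of $\omega$ closed mutations starting at $T$ with $L_\omega=T'$. For every other $M$ this fails for some $T$ and $T'$, even if each $\mu_{\ut^n}(T_n)$ may be completed to a triangulation in an arbitrary way.
\end{cor}

\begin{proof}
The first claim is Theorem~\ref{T:diameter}(2). The proof of Lemma~\ref{L:persist} uses only that $T_{n+1}\supseteq\mu_{\ut^n}(T_n)$, so $T^{(n)}\subseteq T_n$ for arbitrary completions. In the examples from the proof of Theorem~\ref{T:diameter}, with $M$ uncountable or $\rho$ infinite, the target has an arc crossing every $T^{(n)}$. This arc lies in no $T_n$, and hence not in $L_\omega$.
\end{proof}

\begin{rmq}
In \cite{CF}, an infinite sequence of infinite mutations is also required to make the descendants of every arc converge. For finite rank we can even make them eventually constant, so that \cite[Theorem~A]{CF}, for ideal triangulations, extends to this case.

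Indeed, all depths are now finite. First obtain a cutting system of $T'$ by Proposition~\ref{P:finite}. Then alternate between obtaining the next arc of $T'$ in the same way, and treating the next of the countably many arcs created along the way. If the current descendant $\delta$ of that arc is not in $T'$, choose $\gamma\in T'$ crossing it. Both lie in one piece, so $\delta$ cuts $\gamma$ into two segments, whose sleeves do not contain $\delta$. Apply Proposition~\ref{P:straighten} to these, and then take $\delta$ to $\gamma$ by Lemma~\ref{L:insert}. Arcs of $T'$ are never touched once they are present.
\end{rmq}

\begin{exmp}\label{E:open}
Theorem~\ref{T:diameter} fails if $M$ is not closed. In the $\infty$-gon, whose marked points are the integers, there are no limit arcs. Suppose that no arc of a triangulation passes over $0$. Then infinitely many of its arcs end at $0$: otherwise there would be outermost arcs or edges $(a,0)$ and $(0,b)$, and maximality would force $(a,b)$ to be present. So every arc passing over $0$ crosses infinitely many arcs of the triangulation. By Lemma~\ref{L:basic} and transfinite induction, no such arc can ever be reached from the fan at $0$.
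\end{exmp}

\section{Completed mutations in the completed infinity-gon}

The completed $\infty$-gon $\IGC$ is the polygon with vertex set $\ZZ\cup\{\pm\infty\}$. Its arcs are the \emph{peripheral} arcs $(i,j)$ with $i,j\in\ZZ$ and $j\ge i+2$, the \emph{Pr\"ufer} arcs $\pi_k=(k,\infty)$ and the \emph{adic} arcs $\alpha_k=(-\infty,k)$. We regard $(-\infty,\infty)$ as an edge. It is counted as an arc in \cite{BG}, but it lies in every triangulation there and is never mutated.

The \emph{completed mutation} of $T$ along a $T$-admissible sequence $\ut$ is obtained from $\mu_{\ut}(T)$ by first adding all Pr\"ufer arcs compatible with it, and then all adic arcs compatible with the result. It is always a triangulation \cite[Section~5]{BG}. In particular, every closed mutation is a completed mutation. The converse is false: the completion may add infinitely many arcs which are not limits, and this is what we exploit.

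\begin{theorem}\label{T:three}
Any triangulation $T$ of $\IGC$ can be taken to any other triangulation $T'$ by three completed mutations. Two completed mutations cannot take $\{\pi_k\mid k\in\ZZ\}$ to $\{\alpha_k\mid k\in\ZZ\}$.
\end{theorem}

\begin{proof}
\emph{The first mutation.}
Call an integer a \emph{base} if infinitely many arcs of $T$ end at it. A peripheral arc which passes over no base crosses finitely many arcs of $T$. Suppose that there is at most one base. Let $a=b$ be this base, or any integer if there is none. By Proposition~\ref{P:onestep}, a closed mutation takes $T$ to the fan $T_1$ at $a$. If instead there are two bases $a<b$, put $T_1=T$. In this case, compatibility forces the infinite family of arcs at $a$ to go to the left and the one at $b$ to go to the right.

In both cases $T_1$ contains arcs $(m,a)$ with $m\to-\infty$ and arcs $(b,m)$ with $m\to\infty$. It also contains their limits $\alpha_a$ and $\pi_b$.

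\emph{The second mutation.}
The arcs of $T_1$ in the subpolygon with vertices $b,b+1,\dots,\infty$ are all peripheral. List them as $\delta_0,\delta_1,\dots$, and put $\varepsilon_i=(b+2i,b+2i+2)$. We take each $\delta_i$ in turn to $\varepsilon_i$, by finitely many mutations which leave $\varepsilon_0,\dots,\varepsilon_{i-1}$ untouched.

Suppose that this has been done for $\delta_0,\dots,\delta_{i-1}$. The current triangulation still contains arcs $(b,m)$ with $m$ arbitrarily large. For such a large $m$, both $\varepsilon_i$ and the descendant of $\delta_i$ are diagonals of the finite subpolygon with vertices
\[
b,\ b+2,\ \dots,\ b+2i,\ b+2i+1,\ b+2i+2,\ \dots,\ m.
\]
Any two diagonals of a finite polygon are linked by a chain of diagonals in which consecutive ones cross. Indeed, every diagonal crosses one that cuts off a single vertex, and the diagonals cutting off adjacent vertices cross each other. Repeated use of Lemma~\ref{L:insert} in this subpolygon therefore takes the descendant of $\delta_i$ to $\varepsilon_i$.

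Do the same to the left of $a$, and interleave the two sequences. We obtain a $T_1$-admissible sequence. Its result consists of the arcs $(b+2i,b+2i+2)$ and $(a-2i-2,a-2i)$ for $i\ge0$, together with the finitely many arcs of $T_1$ having both endpoints in $[a,b]\cup\{\pm\infty\}$. As the latter include $\alpha_a$ and $\pi_b$, the completion adds precisely the arcs $\pi_{b+2i}$ and $\alpha_{a-2i}$ for $i\ge1$. Call the result $T_2$.

\emph{The third mutation.}
Every arc of $\IGC$ crosses only finitely many arcs of $T_2$. Hence $T_2\le_sT'$ by Theorem~\ref{T:strong}.

\emph{Two mutations do not suffice.}
Let $T=\{\pi_k\mid k\in\ZZ\}$ and let $T_1$ be its completed mutation along $\ut$. By Lemma~\ref{L:basic}, $\mu_{\ut}(T)$ contains no adic arc. If $\alpha_k\in T_1$, then no peripheral arc of $\mu_{\ut}(T)$ passes over $k$, so $\pi_k\in T_1$ as well. Since $\pi_k$ crosses $\alpha_l$ for $l>k$, there is at most one adic arc in $T_1$.

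Let $\ut'$ be $T_1$-admissible. It suffices to find an arc of $\mu_{\ut'}(T_1)$ which is not adic. If $T_1$ has no adic arc, then neither does the non-empty set $\mu_{\ut'}(T_1)$, by Lemma~\ref{L:short}(1) with $x=-\infty$ and Lemma~\ref{L:basic}.

Suppose instead that $\alpha_a$ is the only adic arc of $T_1$. The same lemmas show that $\mu_{\ut'}(T_1)$ contains no $\alpha_k$ with $k<a$. In the subpolygon with vertices $-\infty,\dots,a-1,a$, no triangle of $T_1$ has $\alpha_a$ as a side, since it would have a second adic side. So $\alpha_a$ is a limit arc of $T_1$, and $\ut'$ leaves it untouched. The descendants of the arcs in this subpolygon therefore stay in it, and their eventual values are peripheral.
\end{proof}

\end{document}
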